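\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\qedsymbol}{Q.E.D.}

\newcommand{\Aff}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\T}{\mathbb T}
\newcommand{\sL}{\mathcal L}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Span}[1]{\left<#1\right>}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}

\title{Diptych varieties from two binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that diptych varieties exist, with one argument for
Brown and Reid's cases $de\le4$ and for all other values of $d,e$. The
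coordinate ring consists of the Laurent polynomials satisfying two
divisibility conditions, and its generators come from a triangular system
of linear equations.
\end{abstract}

\tableofcontents

\subsection*{The existence of diptych varieties}

A \emph{diptych} is a pair of toric 4-folds $V_{AB}$ and $V_{LM}$, each a
2-parameter deformation of the same reducible surface $T$. Brown and Reid
\cite{BR1} introduced diptychs in connection with Mori's division
algorithm for flips of Type~A \cite{M}. They showed that, with a few
initial exceptions, diptychs correspond to continued fractions
$[d,e,d,\dots]$ with $k$ terms. Their existence theorem says that the two
deformations are sections of a single Gorenstein 6-fold $V_{ABLM}$.

They prove this for $d,e\ge2$ and $de>4$ in \cite{BR1}, by serial
unprojection. The case $de\le4$ is the main result of \cite{BR2}. Its
proof builds two series of auxiliary varieties $V_k$ and $W_d$, pulls them
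back, and unprojects to obtain the missing generators. It treats separately
four infinite families with $de=4$, the cases $k\le3$, and three more cases
with $de=3$. The range $de>4$ with $d$ or $e=1$ is deferred to a third
paper, which I have not seen. Theorem~\ref{th!main} below covers all of
these.

\subsection*{Two binomials in place of unprojection}

Let $u,v$ be the coordinates on the bottom component of $T$, and put
$\La=\C[A,B,L,M]$. The diptych supplies two binomials $F\in\La[u]$ and
$G\in\La[v]$, and the variety we want is
\[
V_{ABLM}=\Spec\bigl(\La[u^{\pm1},v,F/v]\cap\La[v^{\pm1},u,G/u]\bigr).
\]
This ring is visibly a graded domain. The real question is whether it has
enough elements, that is, whether the monomials of $T$ lift to it. The
coefficients of a lift fill a lattice triangle, on which $F$ imposes
conditions along rows and $G$ along columns. Two inequalities show that no
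coefficient is prescribed twice, so the conditions can be solved one at a
time (see \ref{ss!lift}).

The proof uses no unprojection, Pfaffians or auxiliary varieties, and does
not need the classification of diptychs. It quotes only textbook facts,
for the Gorenstein property. It occupies \S\S\ref{s!dip}--\ref{s!R}.
The supplementary \S\ref{s!ex} gives examples and shows that the varieties
obtained are those of Brown and Reid. The apolar geometry of $V_k$ and
$W_d$, and the closed formulas for equations that it provides, are further
results of \cite{BR2} that are neither used nor reproved here.

\subsection*{Cluster algebras of rank 2}

The toric set-up, the use of torus weights and the idea of adding together
the corner equations of the two panels are from \cite{BR1,BR2}. The other
ideas I borrow come from cluster algebras. The intersection above is an
\emph{upper bound} in the sense of Berenstein, Fomin and Zelevinsky
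\cite{BFZ}, with the coefficients not inverted. Hacking, Tevelev and
Urz\'ua \cite{HTU} interpret Mori's algorithm as mutation in rank~2.
Brown and Reid point out an overlap with the mirror families of Gross,
Hacking and Keel \cite{GHK}, and Coughlan and Ducat \cite{CD} recognise the
key variety for $de=3$ in \cite{BR2} as a version of the $G_2$ cluster
variety. Bases for rings of this general kind are obtained from scattering
diagrams in \cite{GHKK,CMMM}.

The closest precedent for \ref{ss!lift} is the recursion along rows and
columns that defines the \emph{greedy elements} of Lee, Li and Zelevinsky
\cite{LLZ}, following unpublished work of Sherman and Zelevinsky. In
\cite{LLZ}, a model by Dyck paths shows that the recursion produces
elements of the cluster algebra. Here we ask only for some lift, with no
positivity or canonicity, and we use a triangle dictated by the diptych. On
that triangle there is no compatibility left to prove. No theorem on
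cluster algebras is used below.

\section{Tents and diptychs}\label{s!dip}

\subsection{The definition and the theorem}

We recall the input data from \cite{BR1}, \S\S2--3. Let $S_1$ be an affine
toric surface whose strictly convex monomial cone is subdivided by
$x_0,\dots,x_k$, with any two consecutive $x_i$ a basis of the monomial
lattice. Thus $x_{i-1}x_{i+1}=x_i^{a_i}$ for integers $a_i$, the
\emph{tags}; we allow $a_i=1$. Let $S_3$ be a second such surface, with
monomials $y_0,\dots,y_l$ and tags $b_j$. Gluing these to
$S_0=\Aff^2_{\Span{x_0,y_0}}$ and $S_2=\Aff^2_{\Span{x_k,y_l}}$ along the
four axes gives a \emph{tent}
\[
T=S_0\cup S_1\cup S_2\cup S_3\subset\Aff^{k+l+2}.
\]
A \emph{tent monomial} is a monomial of one of the four components. The
tent monomials form a basis of $\C[T]$. Two of them multiply as usual if
they belong to a common component, and have product zero otherwise.

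Choose corner tags $a_k,b_l$ and $a_0,b_0$. The equations
\[
x_{k-1}y_l=Ax_k^{a_k},\qquad x_ky_{l-1}=By_l^{b_l}
\]
embed the lattices of $S_1$ and $S_3$ in the lattice $\M_{AB}$ based by
$x_k,y_l,A,B$. Their images are based by $x_k,A/y_l$ and by $y_l,B/x_k$.
The \emph{panel} $V_{AB}$ is the toric 4-fold whose monomial cone in
$\M_{AB}$ is spanned by $A,B$ and the $x_i,y_j$. In the same way,
$x_1y_0=Lx_0^{a_0}$ and $x_0y_1=My_0^{b_0}$ define a panel $V_{LM}$, with
lattice $\M_{LM}$ based by $x_0,y_0,L,M$. In each lattice the far corners
have the form
\begin{equation}\label{eq!far}
\begin{aligned}
x_0&=x_k^a(A/y_l)^r, &\quad y_0&=y_l^b(B/x_k)^s &&\text{in }\M_{AB},\\
x_k&=x_0^g(L/y_0)^r, &\quad y_l&=y_0^h(M/x_0)^s &&\text{in }\M_{LM}.
\end{aligned}
\end{equation}
Here $r\ge1$ is the index of $\Span{x_0,x_k}$ in the lattice of $S_1$, and
$s\ge1$ is the corresponding index for $S_3$. The panels form a
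\emph{diptych} when
\begin{equation}\label{eq!dip}
a,b,g,h\ge0 \qquad\text{and}\qquad rs-ab=rs-gh=1.
\end{equation}
This is the pair of matrices
$\left(\begin{smallmatrix}r&a\\b&s\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}r&g\\h&s\end{smallmatrix}\right)$ that \cite{BR1}
classifies in terms of $d,e,k$. Their values for $de\le4$ are listed in
\ref{ss!table}, but the proof uses only \eqref{eq!far} and \eqref{eq!dip}.

\begin{theorem}\label{th!main}
For every diptych there is a reduced irreducible Gorenstein $6$-fold
\[
V_{ABLM}\subset\Aff^{k+l+6}_{\Span{x_{0\dots k},y_{0\dots l},A,B,L,M}}
\]
on which $A,B,L,M$ is a regular sequence, and whose sections $L=M=0$,
$A=B=0$ and $A=B=L=M=0$ are $V_{AB}$, $V_{LM}$ and $T$ as schemes. A torus
$\T=\mathbb G_m^4$ acts diagonally on $V_{ABLM}$, and restricts to the big
torus of each panel.
\end{theorem}

The set-up has two symmetries. \emph{Left-right reflection} exchanges
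$x,A,L,r,a,g$ with $y,B,M,s,b,h$. \emph{Top-bottom reflection} reverses the
order of the $x_i$ and of the $y_j$, and exchanges $A,B,a,b$ with
$L,M,g,h$.

\subsection{Both panels seen from the bottom}

Write
\[
u=x_0,\qquad v=y_0,\qquad P=A^bB^s,\qquad Q=A^rB^a.
\]
The next lemma is elementary toric geometry, in substance contained in
\cite{BR1}. We prove it in the form we need.

\begin{lem}\label{lem!tor}
\begin{enumerate}
\item Each of $r,s$ divides each of $b+g$, $a+h$. Put $\de=(b+g)/r$ and
$\ep=(a+h)/s$. The lattices of $S_1$ and $S_3$ have bases $u,\xi$ and
$v,\eta$ such that $x_k=u^{-b}\xi^r$, $y_l=v^{-a}\eta^s$ and
\begin{equation}\label{eq!xi}
\begin{aligned}
v\xi&=P, &\quad u\eta&=Q &&\text{on }V_{AB},\\
v\xi&=Lu^\de, &\quad u\eta&=Mv^\ep &&\text{on }V_{LM}.
\end{aligned}
\end{equation}
In particular, $u,v,A,B$ is a basis of $\M_{AB}$.

\item The monomial $u^{-p}v^{-q}A^\alpha B^\beta$ is in $\C[V_{AB}]$ if and
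only if
\begin{equation}\label{eq!cone}
\alpha\ge\max(0,bq,rp) \qquad\text{and}\qquad \beta\ge\max(0,sq,ap).
\end{equation}
The tent monomials form a basis of $\C[V_{AB}]$ over $\C[A,B]$, and of
$\C[V_{LM}]$ over $\C[L,M]$.

\item $V_{AB}$ is Gorenstein, and its section $A=B=0$ is $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In $\M_{AB}$ set $\xi=x_k^s(A/y_l)^b$, so that $v\xi=P$. Since
$rs-ab=1$, the pair $u,\xi$ is a basis of the lattice of $S_1$, and
$\xi^r=u^bx_k$. Read in $\M_{LM}$, the last relation says
$\xi^r=u^{b+g}(L/v)^r$. Hence $r$ divides $b+g$, and $v\xi=Lu^\de$ there.
The two reflections give the rest.

(ii) The corners $x_0,x_k,y_l,y_0$ have
\[
(p,q)=(-1,0),\quad(b,r),\quad(s,a),\quad(0,-1).
\]
These rays cut the plane into four cones, and those of $S_0$ and $S_2$ are
unimodular. Together with (i), this shows that there is exactly one tent
monomial for each $(p,q)\in\Z^2$. On the cones of $S_0,S_1,S_2,S_3$ it has
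\begin{equation}\label{eq!lin}
(\alpha,\beta)=(0,0),\quad(bq,sq),\quad(rp,sq),\quad(rp,ap)
\end{equation}
respectively, and these are the maxima in \eqref{eq!cone}. Both assertions
need only be checked on the rays, where they follow from (i) and $rs>ab$.
So the solutions of \eqref{eq!cone} are the products of a tent monomial and
a monomial in $A,B$, each in a unique way. Therefore \eqref{eq!cone} is the
cone spanned by $A,B$ and the $x_i,y_j$. The statement on $V_{LM}$ follows
by reflection.

(iii) A normal affine toric variety is Cohen--Macaulay, with canonical
module spanned by the interior monomials (\cite{BH}, Theorem~6.3.5). The six
linear forms $\alpha$, $\alpha-bq$, \dots, $\beta-ap$ defining our cone all
take the value 1 on $AB$, so $AB$ generates this module. Next, the sum of
the two maxima in \eqref{eq!cone} is convex, and by \eqref{eq!lin} is given
by four distinct linear forms on the four cones. So the product of two tent
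monomials with no common component is divisible by $A$ or $B$. This gives
the multiplication rule of $T$.
\end{proof}

The monomials $P,Q$ base the same lattice as $A,B$. Thus
$L\mapsto P/u^\de$ and $M\mapsto Q/v^\ep$, with $u,v$ fixed, defines an
isomorphism $\M_{LM}\to\M_{AB}$. By \eqref{eq!xi} it matches up all the
$x_i$ and $y_j$. Write $\M$ for this common lattice, call its elements
\emph{weights}, and put $\T=\Spec\C[\M]$.

\paragraph{Case $\de\ep=0$.}
This initial case does not arise from any $d,e,k\ge1$, but is quickly dealt
with. By reflection assume $a=h=0$. Then $r=s=1$, so that the four corners
generate $\C[T]$. Take for $V_{ABLM}$ the $\T$-invariant complete
intersection
\[
x_0y_l=A+M,\qquad x_ky_0=By_l^b+Lx_0^g.
\]
Adjoining first $x_0,y_l$ and then $x_k,y_0$ shows that its ring is free
over $\C[A,B,L,M]$ on the tent monomials. After eliminating $A$ or $M$, the
6-fold and its sections $L=M=0$ and $A=B=0$ are reduced irreducible
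hypersurfaces. By \eqref{eq!far} these sections are the panels. From now on
we assume $\de,\ep\ge1$.

\section{The ring of a diptych}\label{s!R}

\subsection{The definition by divisibility}

Let $\La=\C[A,B,L,M]$ and $\sL=\La[u^{\pm1},v^{\pm1}]$, where the six
variables are now independent. Add the right hand sides of \eqref{eq!xi} to
get
\[
F=P+Lu^\de,\qquad G=Q+Mv^\ep,
\]
and define
\[
R=\La[u^{\pm1},v,F/v]\cap\La[v^{\pm1},u,G/u]\subset\sL.
\]
Thus $f\in\sL$ belongs to $R$ if and only if, for every $n>0$,
\begin{itemize}
\item[(I)] the coefficient of $v^{-n}$ in $f$ is divisible by $F^n$ in
$\La[u^{\pm1}]$, and
\item[(II)] the coefficient of $u^{-n}$ in $f$ is divisible by $G^n$ in
$\La[v^{\pm1}]$.
\end{itemize}
For example, $u$, $v$, $F/v$ and $G/u$ are in $R$.

The ring $\sL$ is graded by $\M$, and so is $R$, because $F$ and $G$ are
homogeneous. Put
\[
\la=Lu^\de/P,\qquad \mu=Mv^\ep/Q,\qquad\text{so that}\quad
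F=P(1+\la),\quad G=Q(1+\mu).
\]
Each weight is represented by a unique Laurent monomial $m$ in $u,v,A,B$.
The monomials of $\sL$ of that weight are the $m\la^i\mu^j$ with $i,j\ge0$
in which $A$ and $B$ have nonnegative exponents. As $P,Q\ne1$, it follows
that
\begin{equation}\label{eq!fin}
\text{every weight space $\sL_w$ is finite dimensional, and $\sL_0=\C$.}
\end{equation}

A \emph{lift} of a tent monomial $t$ is a homogeneous element of $R$ that,
as a Laurent polynomial, becomes the monomial $t$ of $V_{AB}$ on setting
$L=M=0$, and the monomial $t$ of $V_{LM}$ on setting $A=B=0$. So $u,v$ lift
themselves, and $F/v$, $G/u$ lift $\xi$, $\eta$. For monomials on a common
component of $T$, a product of lifts is a lift of the product.

\begin{lem}\label{lem!key}
\begin{enumerate}
\item Every tent monomial $t$ has a lift $\theta_t$.
\item For any choice of lifts, the $\theta_t$ form a basis of $R$
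over~$\La$.
\end{enumerate}
\end{lem}

We deduce the theorem first, then prove the two parts of the lemma in
\ref{ss!lift} and~\ref{ss!basis}.

\begin{proof}[Proof of Theorem~\ref{th!main}]
Choose lifts of the $x_i$ and $y_j$, and take each $\theta_t$ to be a
product of these. By (ii) they generate $R$ over $\La$, which embeds
$V_{ABLM}=\Spec R$ in $\Aff^{k+l+6}$, with $\T$ acting diagonally. It is a
reduced irreducible 6-fold because $R\subset R[1/uv]=\sL$. The sequence
$A,B,L,M$ is regular in any order because $R$ is free over $\La$.

Setting $L=M=0$ is a graded ring homomorphism, and it takes the $\La$-basis
$\theta_t$ of $R$ to the $\C[A,B]$-basis $t$ of $\C[V_{AB}]$. Hence
$R/(L,M)=\C[V_{AB}]$. In the same way $R/(A,B)=\C[V_{LM}]$. The section
$A=B=L=M=0$ is $T$ by Lemma~\ref{lem!tor}(iii).

A local ring is Gorenstein if its quotient by a regular sequence is
(\cite{BH}, Proposition~3.1.19). So the non-Gorenstein locus of $V_{ABLM}$
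is disjoint from $V_{AB}$. That locus is closed and $\T$-invariant, so its
ideal $I$ is homogeneous and satisfies $I+(L,M)=R$. Taking the part of
weight zero and using $R_0=\C$ gives $1\in I$.
\end{proof}

\subsection{Lifting a monomial: rows and columns}\label{ss!lift}

\begin{proof}[Proof of Lemma~\ref{lem!key}(i)]
By products and left-right reflection, it is enough to lift the monomials of
$S_1$. These are
\[
t=u^{-p}\xi^q \qquad\text{with $q\ge0$ and $rp\le bq$.}
\]
Splitting off factors $x_k=u^{-b}\xi^r$, we may assume $q\le r$. If $p\le0$
then $u^{-p}(F/v)^q$ is a lift. So assume $p>0$, and therefore $b,q>0$. We
look for a lift of the form
\begin{equation}\label{eq!theta}
\theta=u^{-p}(P/v)^q\sum_{(i,j)\in\Delta}c_{ij}\la^i\mu^j,
\qquad
\Delta=\bigl\{(i,j)\in\Z_{\ge0}^2 \bigm| bi+rj\le bq\bigr\}.
\end{equation}
Any such expression is in $\sL$. Indeed, in the $(i,j)$ term the exponent of
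$A$ is $b(q-i)-rj\ge0$, and that of $B$ is
$s(q-i)-aj\ge(rs/b-a)j\ge0$.

Row $j$ of the sum gives the terms of $\theta$ in $v^{-(q-\ep j)}$, and
column $i$ gives the terms in $u^{-(p-\de i)}$. Since $F$ and $G$ are coprime
to $AB$, conditions (I) and (II) hold provided that
\begin{equation}\label{eq!div}
\begin{aligned}
(1+\la)^{q-\ep j}&\ \text{ divides }\ \textstyle\sum_i c_{ij}\la^i
&&\text{whenever }q-\ep j>0,\\
(1+\mu)^{p-\de i}&\ \text{ divides }\ \textstyle\sum_j c_{ij}\mu^j
&&\text{whenever }p-\de i>0.
\end{aligned}
\end{equation}

A polynomial $c(z)=c_0+\dots+c_Nz^N$ is divisible by $(1+z)^n$ if and only if
the power series $c(z)/(1+z)^n$ has no term $z^i$ with $N-n<i\le N$. (If
there is no such term, the part of degree $\le N-n$, multiplied by
$(1+z)^n$, has degree $\le N$ and agrees with $c(z)$ modulo $z^{N+1}$.) The
vanishing of the term $z^i$ is a linear equation expressing $c_i$ in terms
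of $c_0,\dots,c_{i-1}$. Accordingly, say that $(i,j)\in\Delta$ is
\[
\begin{aligned}
&\text{\emph{bound by its row}} &&\text{if $q-\ep j>0$ and
$(i+q-\ep j,\;j)\notin\Delta$,}\\
&\text{\emph{bound by its column}} &&\text{if $p-\de i>0$ and
$(i,\;j+p-\de i)\notin\Delta$.}
\end{aligned}
\]
Then \eqref{eq!div} consists of one equation for each binding, and this
equation expresses $c_{ij}$ in terms of earlier entries of the same row or
column. The origin is not bound, since $(q,0)$ and $(0,p)$ are in $\Delta$.

\medskip\noindent
\textbf{Claim.} \emph{No point is bound by both its row and its column.}
\medskip

Suppose $(i,j)$ is such a point. As $r$ divides $a+h=\ep s>0$, we have
$\ep j<q\le r\le\ep s$, so $j<s$. Using $bq\ge rp$ for the second
inequality, the two bindings give
\[
bi+rj\ge b\ep j+1 \qquad\text{and}\qquad bi+rj\ge r\de i+1.
\]
Multiply both by $s$. In the first substitute $rs=ab+1$ and $\ep s=a+h$. In
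the second substitute $r\de=b+g$ and $rs=gh+1$. The result is
\[
b(si-hj)\ge s-j>0 \qquad\text{and}\qquad g(hj-si)\ge s-j>0.
\]
Since $b,g\ge0$, the integer $si-hj$ is both positive and negative. This
proves the claim.

\medskip
Now put $c_{00}=1$ and run through the rest of $\Delta$ in order of
increasing $i+j$. At a bound point define $c_{ij}$ by its one equation, and
at any other point put $c_{ij}=0$. This solves \eqref{eq!div}, so
$\theta\in R$.

Row 0 has degree $\le q$ and constant term 1, and is divisible by
$(1+\la)^q$, so it equals $(1+\la)^q$. Therefore
\[
\theta=u^{-p}(F/v)^q+\text{terms with higher powers of $v$.}
\]
In particular, $\theta$ contains the terms $u^{-p}(P/v)^q$ and
$u^{-p}(Lu^\de/v)^q$, which by \eqref{eq!xi} are the monomial $t$ of
$V_{AB}$ and of $V_{LM}$. Both $u,v,A,B$ and $u,v,L,M$ are bases of $\M$, so
a homogeneous element has at most one term free of $L,M$ and at most one
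free of $A,B$. Hence $\theta$ is a lift of $t$.
\end{proof}

\subsection{The lifts form a basis}\label{ss!basis}

\begin{proof}[Proof of Lemma~\ref{lem!key}(ii)]
Define the \emph{order} of a monomial of $\sL$ to be its total degree in
$L,M$. Then $\theta_t$ is the monomial $t$ of $V_{AB}$ plus terms of positive
order. Given a nontrivial $\La$-linear relation between the $\theta_t$, its
part of least order would be a nontrivial $\La$-linear relation between the
$t$. There is none, since the $t$ have distinct exponents in $u,v$.

To see that the $\theta_t$ span, let $f\in R$ be homogeneous and nonzero.
Take a term $cL^iM^jm$ of $f$ of least order, where
$m=u^{-p}v^{-q}A^\alpha B^\beta$ with $\alpha,\beta\ge0$. If $q>0$, the
coefficient of $v^{-q}$ in $f$ is divisible by $F^q$, so its part of least
order is divisible by $P^q$. Thus $P^q$ divides $A^\alpha B^\beta$. Likewise
$Q^p$ divides $A^\alpha B^\beta$ if $p>0$. These are exactly the
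inequalities \eqref{eq!cone}, so $m=m't$ with $m'$ a monomial in $\C[A,B]$
and $t$ a tent monomial.

Subtracting $cL^iM^jm'\theta_t$ from $f$ removes the chosen term, and
otherwise changes only terms of the same weight and of higher order. By
\eqref{eq!fin} there are finitely many monomials of that weight, so we reach
zero after finitely many steps.
\end{proof}

This completes the proof of Theorem~\ref{th!main}.

\section{The cases $de\le4$ and comparison with unprojection}\label{s!ex}

\subsection{The numerical data and two examples}\label{ss!table}

Write $N_j$ and $N'_j$ for the numerators (continuants) of $[d,e,d,\dots]$
and $[e,d,e,\dots]$ to $j$ terms, with the value 1 for $j=0$ and 0 for
$j=-1$. The diptych with parameters $d,e,k$ has
\[
(r,s)=(N'_{k-1},N_{k-1}),\qquad (a,b)=(N_k,N'_{k-2}),\qquad
(g,h)=(N'_k,N_{k-2}).
\]
Thus $(\de,\ep)$ is $(d,e)$ for even $k$ and $(e,d)$ for odd $k$. Up to
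top-bottom reflection, the cases treated in \cite{BR2} are the following.
Each line satisfies \eqref{eq!dip}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
\text{fraction} & k & r,\ s & a,\ b & g,\ h\\ \hline
{[2,2,\dots]} & k & k,\ k & k+1,\ k-1 & k+1,\ k-1\\
{[4,1,\dots]} & 2n & n,\ 4n & 2n+1,\ 2n-1 & 2n+1,\ 2n-1\\
{[1,4,\dots]} & 2n & 4n,\ n & 2n+1,\ 2n-1 & 2n+1,\ 2n-1\\
{[1,4,\dots]} & 2n+1 & 2n+1,\ 2n+1 & n+1,\ 4n & 4n+4,\ n\\
{[d]} & 1 & 1,\ 1 & d,\ 0 & e,\ 0\\
{[d,e]} & 2 & e,\ d & de-1,\ 1 & de-1,\ 1\\
{[d,1,d]} & 3 & d-1,\ d-1 & d(d-2),\ 1 & d-2,\ d\\
{[3,1,3,1]} & 4 & 1,\ 3 & 1,\ 2 & 1,\ 2\\
{[1,3,1,3]} & 4 & 3,\ 1 & 1,\ 2 & 1,\ 2\\
{[1,3,1,3,1]} & 5 & 1,\ 1 & 0,\ 3 & 0,\ 1
\end{array}
\]
In the examples we keep the names $x_i,y_j$ for the lifts.

\paragraph{Case $[2,2,\dots]$ with $k\ge2$.}
Here $F=A^{k-1}B^k+Lu^2$ and $G=A^kB^{k+1}+Mv^2$. The lifts of $\xi$,
$u^{-1}\xi^2$ and $v^{-1}\eta$ are
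\[
x_1=\frac Pv(1+\la),\qquad
x_2=\frac{P^2}{uv^2}\bigl((1+\la)^2+\mu\bigr),\qquad
y_1=\frac Q{uv}(1+\la+\mu).
\]
They satisfy the equations found in \cite{BR2},~3.1:
\begin{gather*}
x_1y_0=A^{k-1}B^k+Lx_0^2,\qquad x_0y_1=ABx_1+My_0,\\
x_0x_2=x_1^2+A^{k-2}B^{k-1}M.
\end{gather*}

\paragraph{Case $[1,3,1,3]$.}
Here $F=A^2B+Lu$ and $G=A^3B+Mv^3$. For the top corner $x_4=u^{-2}\xi^3$ the
triangle is $2i+3j\le6$, and the $c_{ij}$, with the origin at bottom left,
are
\[
\begin{matrix} 1\\ 2&3\\ 1&3&3&1 \end{matrix}
\]
The last three entries of the bottom row are bound by their row, and the
three entries above that row by their columns.

\subsection{Uniqueness}

The following supplement identifies $\Spec R$ with the varieties constructed
by unprojection in \cite{BR1,BR2}.

\begin{prop}
Assume $\de,\ep\ge1$. The coordinate ring $R'$ of any variety with the
properties in Theorem~\ref{th!main} is isomorphic to $R$ as a graded
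$\La$-algebra.
\end{prop}

\begin{proof}
No nontrivial product of the generators of $R$ has weight zero, since it
would be a nonzero constant vanishing at the origin. So their weights, which
are also those of the generators of $R'$, lie in an open halfspace. Thus $R'$
is positively graded, with $A,B,L,M$ a homogeneous regular sequence. It is
therefore free over $\La$ on homogeneous representatives of the tent
monomials. Hence $\La[u,v]\subset R'$, and $\dim R'_w=\dim R_w$ for every
weight $w$.

The space $\sL_w$ for $w=\wt P$ is spanned by $P$, $Lu^\de$ and some of the
$P\mu^j$ with $j\ge1$. These all lie in $\La[u,v]$, so they form a basis of
$R_w$, and hence of $R'_w$. Let $\xi'\in R'$ be a monomial in the $x_i$
representing $\xi$. Restriction to the panels shows that $v\xi'-F$ is a
combination of the $P\mu^j$ alone. These are divisible by $v$ in
$\La[u,v]$, so $F/v\in R'$.

It follows that $R'[1/u]$ contains $\La[u^{\pm1},v,F/v]=R[1/u]$. In each
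weight $w$ both rings have the finite dimension $\lim_n\dim R_{w+n\wt u}$, so
they are equal. By reflection $R'[1/v]=R[1/v]$. Therefore $R'\subset R$, and
comparing dimensions gives $R'=R$.
\end{proof}

\end{document}
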